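# When does an abstract interpolation problem have a resolvent matrix?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derkach described the solutions of the abstract interpolation problem in Nevanlinna classes by a one-to-one linear fractional formula. He assumed that the Pick form has a finite-dimensional kernel with an invariant complement, and that the data are bounded and regular at a real point. We replace these hypotheses by a necessary and sufficient condition, for arbitrary data and arbitrary coefficient spaces. The necessity part is a converse to Kreĭn's theorem on resolvent matrices. For matrix-valued problems we show that, when the condition fails, there is not even a nonlinear pointwise parametrization by a convex parameter set. We also determine exactly when the interpolating map $F$ is unique.

## 1. Introduction

### 1.1. The problem

Let $X$ be a complex vector space and $L$ a Hilbert space. Let $B_1,B_2:X\to X$ and $C_1,C_2:X\to L$ be linear, and let $K$ be a nonnegative form on $X$ with
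$$K(B_2h,B_1g)-K(B_1h,B_2g)=\langle C_1h,C_2g\rangle-\langle C_2h,C_1g\rangle. \tag{A1}$$
Let $\{\varphi,\psi\}$ be a Nevanlinna pair normalized by $\varphi(\lambda)=I+\lambda\psi(\lambda)$, and let $\mathcal H(\varphi,\psi)$ be its reproducing kernel space. Following [D], the pair is a *solution* if some linear map $F:X\to\mathcal H(\varphi,\psi)$ satisfies
$$(FB_2h)(\lambda)-\lambda(FB_1h)(\lambda)=\varphi(\lambda)C_1h-\psi(\lambda)C_2h,\qquad \|Fh\|^2\le K(h,h). \tag{C}$$

We identify a solution with $\psi|_{\mathbb C_+}$ and denote the solution set by $\mathcal Z$. When $\varphi$ is invertible, the corresponding Nevanlinna function is $m=\psi\varphi^{-1}$. The problem is *indeterminate* if it has more than one solution. Otherwise there is nothing to parametrize.

Let $H$ be the completion of $X/\ker K$, and write $\hat h$ for the class of $h$. Put $\mathfrak H=H\oplus L$. By (A1),
$$A=\operatorname{clos}\big\{\{(\widehat{B_1h},C_1h),(\widehat{B_2h},C_2h)\}:h\in X\big\}$$
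is a symmetric relation in $\mathfrak H$. We use the following result.

**Theorem D** ([D, Theorem 3.3]). *The set $\mathcal Z$ consists of the $L$-resolvents $\psi(\lambda)=P_L(\tilde A-\lambda)^{-1}|_L$, where $\tilde A$ ranges over the selfadjoint relations extending $A$ in Hilbert spaces containing $\mathfrak H$. For each such $\tilde A$, the map $(Fh)(\lambda)=P_L(\tilde A-\lambda)^{-1}\hat h$ satisfies (C).*

### 1.2. Previous results

The main parametrization theorem of [D] (Theorem 2 and §4.4 there) assumes in addition:

- **(A2)** $\ker K$ is finite-dimensional and has a complement $X_0$ invariant under $B_1$ and $B_2$.
- **(A3)** $B_2=I$, and $B_1,C_1,C_2$ are $K$-bounded on $X_0$. A variant allows a bounded pencil $B_2-\lambda B_1$ that is invertible at a real point.

It concludes that each solution determines $F$, and that the solutions are given one-to-one by
$$\operatorname{ran}\begin{bmatrix}\psi\\ \varphi\end{bmatrix}=\operatorname{ran}\,\Theta\begin{bmatrix}q\\ p\end{bmatrix},\qquad q=I_\nu\oplus q_1,\quad p=0_\nu\oplus p_1, \tag{1.1}$$
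where $\{p_1,q_1\}$ ranges over equivalence classes of Nevanlinna pairs.

Neiman [N] treated generalized Nevanlinna classes in the nondegenerate case. The underlying theory of resolvent matrices is due to Kreĭn, Saakyan, Shmul'yan–Tsekanovskii and Langer–Textorius; see [D25] for its current form. It assumes that the defect numbers are equal and that $L$ is a *gauge*, meaning $\mathfrak H=\operatorname{ran}(A-\lambda)\dotplus L$, or a rigged-space version of this. Particular degenerate problems are solved in [BD] and [Z1].

For arbitrary Schur-class data, Katsnelson, Kheifets and Yuditskii [KKY] gave a formula of Redheffer type, based on [AG]. It is not one-to-one in general. Ball, Bolotnikov and ter Horst [BBH] studied the injectivity of that particular formula for one-sided data.

These results give sufficient conditions for a one-to-one description. I know of no earlier characterization of the data for which *some* such description exists.

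### 1.3. New results

Let $\mathcal S(\mathcal V,\mathcal U)$ be the class of holomorphic functions on $\mathbb C_+$ whose values are contractions from the Hilbert space $\mathcal V$ to the Hilbert space $\mathcal U$.

A *linear fractional description* of $\mathcal Z$ on a domain $\Omega\subset\mathbb C_+$ is a formula
$$\psi=\alpha+\beta\varepsilon(I-\delta\varepsilon)^{-1}\gamma,\qquad \varepsilon\in\mathcal S(\mathcal V,\mathcal U), \tag{1.2}$$
that produces exactly the restrictions of the solutions to $\Omega$. Here $\alpha,\beta,\gamma,\delta$ are holomorphic operator functions on $\Omega$ and $\|\delta(\lambda)\|<1$.

The description is *faithful at* $\mu\in\Omega$ if $\beta(\mu)$ is injective and $\gamma(\mu)$ has dense range. It is then one-to-one. Indeed, if $Y$ is holomorphic and $\beta Y\gamma=0$, then $Y$ cannot have a first nonzero Taylor coefficient at $\mu$.

A *resolvent matrix at* $\mu$ is a function $\Theta(\lambda):\mathcal U\oplus\mathcal V\oplus\mathcal W\to L\oplus L$, holomorphic and bounded below near $\mu$, such that near $\mu$ the formula
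$$\operatorname{ran}\begin{bmatrix}\psi(\lambda)\\ \varphi(\lambda)\end{bmatrix}=\Theta(\lambda)\{(\varepsilon(\lambda)x,x,w):x\in\mathcal V,\ w\in\mathcal W\} \tag{1.3}$$
maps $\mathcal S(\mathcal V,\mathcal U)$ onto $\mathcal Z$. No $J$-property is required. Up to equivalence, the Nevanlinna pairs are $q_1=i(I+\varepsilon)$, $p_1=I-\varepsilon$, so (1.3) includes (1.1).

Let $H_f$ be the largest closed subspace of $H$ that reduces $A$, and let $A_e$ be the part of $A$ in $\mathfrak H\ominus H_f$. Removing $H_f$ does not change the solutions (Lemma 2.1). For nonreal $\lambda$ consider the conditions

- $(D_\lambda)$: the image of $(B_2-\lambda B_1)X$ and $H_f$ together span a dense subspace of $H$;
- $(R_\lambda)$: $\operatorname{ran}(A-\lambda)+H_f+L=\mathfrak H$.

Condition $(D_\lambda)$ says that the sum in $(R_\lambda)$ is dense. The two conditions coincide when $\dim L<\infty$.

*In the four statements below, the problem is indeterminate and only (A1) is assumed.*

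**Theorem 1.** *Let $L$ be any Hilbert space and let $\mu\in\mathbb C_+$.*

1. *There is a linear fractional description faithful at $\mu$ if and only if $(D_\mu)$ and $(D_{\bar\mu})$ hold.*
2. *There is a resolvent matrix at $\mu$ if and only if $(R_\mu)$ and $(R_{\bar\mu})$ hold. One is then given by (3.1), applied to $A_e$, and it satisfies*
$$\operatorname{Im}\langle u,u'\rangle\ge\|x\|^2-\|y\|^2\quad\text{for }(u,u')=\Theta(\lambda)(y,x,w). \tag{1.4}$$
3. *Any two parametrizations faithful at $\mu$ differ by a constant Möbius change of the parameter and constant unitary factors. The dimensions of $\mathcal V$ and $\mathcal U$ are the defect numbers of $A_e$.*

If $\dim L<\infty$, the *Weyl ball* $\Delta(\lambda)=\{\psi(\lambda):\psi\in\mathcal Z\}$ is compact and convex. We write $\partial$ for the boundary of a convex set relative to its affine hull.

**Theorem 2.** *Let $n=\dim L<\infty$. The following are equivalent.*

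- **(a)** *$\mathcal Z$ has a one-to-one linear fractional description on some domain.*
- **(b)** *$(D_\lambda)$ holds for one $\lambda\in\mathbb C_+$ and one $\lambda\in\mathbb C_-$.*
- **(c)** *Some matrix function, meromorphic in $\mathbb C_+$ and satisfying (1.4), is a resolvent matrix at every point outside a discrete set.*
- **(d)** *There are a domain $\Omega\subset\mathbb C_+$, a compact convex set $Q\subset\mathbb C^s$ and continuous injections $G_\lambda:Q\to\mathbb C^{n\times n}$, $\lambda\in\Omega$, such that $\mathcal Z|_\Omega$ consists of the functions $G_\lambda(\varepsilon(\lambda))$ with $\varepsilon:\mathbb C_+\to Q$ holomorphic.*
- **(e)** *There is a point $\mu$, at which $\dim\Delta(\mu)$ is maximal, such that every solution with $\psi(\mu)\in\partial\Delta(\mu)$ has $\psi(\lambda)\in\partial\Delta(\lambda)$ for $\lambda$ near $\mu$.*

*For $n=1$ they are also equivalent to:*

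- **(f)** *Two distinct solutions lie on $\partial\Delta(\lambda)$ for all $\lambda$ in some nonempty open set.*

**Corollary 3.** *Let $n<\infty$. Formula (1.1) describes $\mathcal Z$ for some $\nu$ and some meromorphic $2n\times2n$ matrix $\Theta$ with $\det\Theta\not\equiv0$ if and only if (b) holds and $A_e$ has equal defect numbers. These numbers then equal $n-\nu$, and $\Theta$ can be chosen with $\Theta^*J\Theta\le J$ in $\mathbb C_+$, where $J=\left[\begin{smallmatrix}0&-iI\\ iI&0\end{smallmatrix}\right]$.*

**Theorem 4.** *If the image of $(B_2-\lambda B_1)X$ is dense in $H$ for one $\lambda$ in each half-plane, then every solution determines $F$. If $\dim L<\infty$, the converse holds.*

Hypotheses (A2) and (A3) imply $(R_\lambda)$ near a real point, because the continuous extension of $B_2-\lambda B_1$ from $X_0$ to $H$ is invertible there. For $\dim L<\infty$, Theorem 2 shows that algebraic surjectivity of the pencil at one point of each half-plane already suffices, with no boundedness assumption and no condition on $\ker K$.

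The existence statements follow quickly from a classical formula for generalized resolvents. The main new contribution is necessity. Sections 2–5 apply to any closed symmetric relation $A$ in $H\oplus L$, so they also give a converse to Kreĭn's theorem. Indefinite metrics and improper gauges are not treated.

## 2. Preliminaries

We write $\mathbb B$ for a closed unit ball of operators, and $fe^*$ for $\langle\cdot,e\rangle f$. Fix $\mu\in\mathbb C_+$ and put
$$z=\frac{\lambda-\mu}{\lambda-\bar\mu},\qquad \kappa=\frac{1-z}{\lambda-\bar\mu}.$$
Functions of $\lambda\in\mathbb C_+$ will also be regarded as functions of $z$ in the unit disc.

Define a partial isometry $T$ on $\mathfrak H$ by $T(k'-\mu k)=k'-\bar\mu k$ for $\{k,k'\}\in A$, and $T=0$ on $N=\operatorname{ran}(A-\mu)^\perp$. Put $N_*=\operatorname{ran}(A-\bar\mu)^\perp$. Then
$$T^*T=I-P_N,\qquad TT^*=I-P_{N_*}.$$

A closed subspace $M$ *reduces* $A$ if $\{k,k'\}\in A$ implies $\{P_Mk,P_Mk'\}\in A$. This is equivalent to $P_MT=TP_M$. Hence $H_f$ exists: it is the orthogonal complement of the smallest closed subspace that contains $L$ and is invariant under $T$ and $T^*$.

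**Lemma 2.1.** *The relations $A$ and $A_e$ have the same $L$-resolvents.*

*Proof.* Every selfadjoint extension of $A$ extends $A_e$. Conversely, take a selfadjoint extension of $A_e$ and form its orthogonal sum with a selfadjoint exit-space extension of the part of $A$ in $H_f$. This extends $A$ and has the same $L$-resolvent. ∎

We have $\operatorname{ran}(A-\lambda)+H_f=\operatorname{ran}(A_e-\lambda)\oplus H_f$, and no nonzero subspace of $H\ominus H_f$ reduces $A_e$. In proving Theorems 1 and 2 and Corollary 3 we may therefore assume $H_f=0$.

### The canonical description

Define
$$\begin{aligned}a&=(\lambda-\bar\mu)^{-1}P_L(T-I)(I-zT)^{-1}|_L,& b&=\kappa P_L(I-zT)^{-1}|_{N_*},\\ c&=P_N(I-zT)^{-1}|_L,& d&=zP_N(I-zT)^{-1}|_{N_*}.\end{aligned}$$
For $r\in L$ and $y\in N_*$, let $k=(I-zT)^{-1}(r+zy)$ and $k_1=Tk+y$. Then
$$k-zk_1=r,\qquad P_Nk=cr+dy,\qquad \|k\|^2-\|k_1\|^2=\|P_Nk\|^2-\|y\|^2. \tag{2.1}$$
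Taking $r=0$ gives $\|d\|\le1$. By the Schwarz lemma, $\|d(z)\|\le|z|$.

Chumakin's theorem ([Ch]; see also [Z2]) says that, as $U$ ranges over the unitary exit-space extensions of $T|_{N^\perp}$, the compressions of $(I-zU)^{-1}$ to $\mathfrak H$ are exactly
$$(I-zT_\omega)^{-1},\qquad T_\omega=T+\omega(z)P_N,\quad \omega\in\mathcal S(N,N_*).$$
These $U$ are the Cayley transforms of the relations $\tilde A$, and
$$(1-z)(I-zU)^{-1}=I+(\lambda-\mu)(\tilde A-\lambda)^{-1}.$$
So the compressions of $(\tilde A-\lambda)^{-1}$ to $\mathfrak H$ are
$$\mathbf R_\omega=(\lambda-\bar\mu)^{-1}(T_\omega-I)(I-zT_\omega)^{-1}.$$
The resolvent identity gives
$$\mathbf R_\omega-\mathbf R_0=\kappa(I-zT)^{-1}\omega(I-d\omega)^{-1}P_N(I-zT)^{-1}. \tag{2.2}$$
Thus $\mathcal Z$ always has the description
$$\psi=\Phi_z(\omega(z)),\qquad \Phi_z(\omega)=a+b\omega(I-d\omega)^{-1}c. \tag{2.3}$$
This is the Nevanlinna counterpart of the formula in [KKY].

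**Lemma 2.2.** *The operator $c(z)$ has dense range, respectively is onto, if and only if $\operatorname{ran}(A-\lambda)+L$ is dense, respectively equals $\mathfrak H$. The same holds for $b(z)^*$ and $\operatorname{ran}(A-\bar\lambda)+L$.*

*Proof.* The map $P_N(I-zT)^{-1}:\mathfrak H\to N$ is onto, hence open. Its kernel is $(I-zT)\operatorname{ran}(A-\mu)=\operatorname{ran}(A-\lambda)$, and its restriction to $L$ is $c(z)$. For $b(z)^*$, use $P_{N_*}(I-\bar zT^*)^{-1}$, whose kernel is $\operatorname{ran}(A-\bar\lambda)$. ∎

**Lemma 2.3.** *Assume $H_f=0$. Let $\mathcal U\subset N_*$ and $\mathcal V\subset N$ be closed subspaces such that, for $z$ near $0$,*
$$b(z)^*L\subset\mathcal U,\quad c(z)L\subset\mathcal V,\quad d(z)\mathcal U\subset\mathcal V,\quad d(z)^*\mathcal V\subset\mathcal U. \tag{2.4}$$
*Then $\mathcal U=N_*$ and $\mathcal V=N$.*

*Proof.* Let $y\in\mathcal U'=N_*\ominus\mathcal U$ and $x\in\mathcal V'=N\ominus\mathcal V$. Taking adjoints and Taylor coefficients in (2.4) gives, for $j\ge0$,
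$$T^jy\perp L,\qquad T^{*j}x\perp L,\qquad P_NT^jy\in\mathcal V',\qquad P_{N_*}T^{*j}x\in\mathcal U'.$$
Let $M\subset H$ be the closed span of all these vectors $T^jy$ and $T^{*j}x$. We have $T^*y=0$, $Tx=0$, and
$$T^*T^{j+1}y=T^jy-P_NT^jy,\qquad TT^{*(j+1)}x=T^{*j}x-P_{N_*}T^{*j}x.$$
Hence $M$ reduces $T$, and so $M\subset H_f=0$. ∎

### Operator balls

For $\|\delta\|<1$, the Möbius map
$$M_\delta(\varepsilon)=(I-\delta^*\delta)^{-1/2}(\varepsilon-\delta^*)(I-\delta\varepsilon)^{-1}(I-\delta\delta^*)^{1/2}$$
is a bijection of $\mathbb B$ with inverse $M_{-\delta}$; see [H]. Direct multiplication gives
$$\varepsilon(I-\delta\varepsilon)^{-1}=(I-\delta^*\delta)^{-1}\delta^*+(I-\delta^*\delta)^{-1/2}M_\delta(\varepsilon)(I-\delta\delta^*)^{-1/2}. \tag{2.5}$$
Consequently, for fixed $\lambda$ and $r,\ell\in L$, the numbers $\langle\psi(\lambda)r,\ell\rangle$ produced by (1.2) fill a closed disc of radius
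$$\|(I-\delta\delta^*)^{-1/2}\gamma r\|\;\|(I-\delta^*\delta)^{-1/2}\beta^*\ell\|. \tag{2.6}$$

## 3. Theorem 1: sufficiency

If $H_f=0$ and $(D_\mu)$, $(D_{\bar\mu})$ hold, then (2.3) is faithful at $\mu$ by Lemma 2.2. This proves sufficiency in part 1. For part 2 we use a Potapov–Ginzburg transform.

**Proposition 3.1.** *Let $A$ be any closed symmetric relation in $\mathfrak H$ with $\operatorname{ran}(A-\mu)+L=\operatorname{ran}(A-\bar\mu)+L=\mathfrak H$. Put $\mathcal W=L\cap\operatorname{ran}(A-\mu)$. Then*
$$\Theta(\lambda)=\frac{\lambda-\bar\mu}{\sqrt{\operatorname{Im}\mu}}\begin{bmatrix}b&a\\ \lambda b&I+\lambda a\end{bmatrix}E^{-1},\qquad E=\begin{bmatrix}I&0\\ d&c\\ 0&P_{\mathcal W}\end{bmatrix}, \tag{3.1}$$
*is a resolvent matrix at every point where $E:N_*\oplus L\to N_*\oplus N\oplus\mathcal W$ is invertible and $b$ is bounded below. The point $\mu$ is such a point, and (1.4) holds.*

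*Proof.* By Lemma 2.2, $b(0)$ is bounded below and $c(0)$ is onto. Since $\ker c(0)=\mathcal W$, the operator $E(0)$ is invertible. At the points specified, $\Theta$ is holomorphic and bounded below.

The vector $E(y,r)$ has the form $(\omega x,x,w)$ exactly when $y=\omega(I-d\omega)^{-1}cr$. In that case $ar+by=\Phi_z(\omega)r$. So (1.3) follows from (2.3).

For arbitrary $y$ and $r$, put $x=cr+dy$, $u=ar+by$ and $u'=r+\lambda u$. With $k,k_1$ as in (2.1), we have $u=(\lambda-\bar\mu)^{-1}P_L(k_1-k)$. Therefore
$$u'-\mu u=(1-z)P_Lk,\qquad u'-\bar\mu u=(1-z)P_Lk_1.$$
Since $P_Hk=zP_Hk_1$, (2.1) gives
$$4\operatorname{Im}\mu\,\operatorname{Im}\langle u,u'\rangle=|1-z|^2\big(\|P_Lk\|^2-\|P_Lk_1\|^2\big)\ge|1-z|^2\big(\|x\|^2-\|y\|^2\big).$$
As $|1-z|=2\operatorname{Im}\mu/|\lambda-\bar\mu|$, the scalar factor in (3.1) turns this into (1.4). ∎

## 4. Theorem 1: necessity and uniqueness

Assume $H_f=0$, and let (1.2) be faithful at $\mu$. Since the problem is indeterminate, $\mathcal U$ and $\mathcal V$ are nonzero. We first identify the parameter ball of (1.2) with a corner of the canonical parameter ball. We then show that this corner is the whole ball.

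**Step 1: the Weyl ball at $\mu$.** For $\varepsilon\in\mathbb B$, let $G_z(\varepsilon)$ be the right side of (1.2) evaluated at the parameter $M_{-\delta(\mu)}(\varepsilon)$. The solutions are still the functions $G_z(\varepsilon(z))$ with $\varepsilon\in\mathcal S(\mathcal V,\mathcal U)$. By (2.5),
$$G_0(\varepsilon)=\alpha_0+\beta_0\varepsilon\gamma_0,$$
where $\beta_0$ and $\gamma_0$ differ from $\beta(\mu)$ and $\gamma(\mu)$ by invertible factors. Thus $\beta_0^*$ and $\gamma_0$ have dense ranges, and $G_0$ is injective.

The two descriptions give the same set of values at $\mu$:
$$\alpha_0+\beta_0\mathbb B\gamma_0=a(0)+b(0)\mathbb Bc(0).$$
Comparing the centres and radii of the scalar discs gives $\alpha_0=a(0)$ and
$$\|\gamma_0r\|\,\|\beta_0^*\ell\|=\|c(0)r\|\,\|b(0)^*\ell\|\qquad(r,\ell\in L).$$
The left side is not identically zero. Hence there are $t>0$ and isometries $j:\mathcal V\to N$, $j_*:\mathcal U\to N_*$ such that
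$$c(0)=t\,j\gamma_0,\qquad b(0)^*=t^{-1}j_*\beta_0^*. \tag{4.1}$$
Use them to identify $\mathcal V$ with $\overline{c(0)L}$ and $\mathcal U$ with $\overline{b(0)^*L}$. Then $G_0(\varepsilon)=\Phi_0(\varepsilon P_{\mathcal V})$.

**Step 2: propagation from $\mu$.** We claim that, throughout $\Omega$,
$$G_z(\varepsilon)=\Phi_z(\varepsilon P_{\mathcal V})\qquad(\varepsilon\in\mathbb B). \tag{4.2}$$

First let $v:\mathcal V\to\mathcal U$ be an isometry or a coisometry. The solution $\Phi_z(vP_{\mathcal V})$ equals $G_z(\varepsilon(z))$ for some Schur function $\varepsilon$. Injectivity of $G_0$ gives $\varepsilon(0)=v$, and the maximum principle gives $\varepsilon\equiv v$. So (4.2) holds for $v$.

Next let $\|\varepsilon\|<1$. Extending the partial isometry in the polar decomposition, write $\varepsilon=v|\varepsilon|$ with $v$ an isometry or a coisometry. As in Harris's proof of the Russo–Dye theorem, consider the analytic disc
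$$\varepsilon_\xi=v(\xi I+|\varepsilon|)(I+\xi|\varepsilon|)^{-1},\qquad|\xi|\le1.$$
It lies in $\mathbb B$, and its boundary values are isometries or coisometries. The two sides of (4.2), evaluated at $\varepsilon_\xi$, are holomorphic in $\xi$ and agree for $|\xi|=1$. Hence they agree at $\xi=0$. Continuity gives (4.2) on all of $\mathbb B$.

**Step 3: equality of radii.** The right side of (4.2) has the form (1.2) with coefficients
$$a,\qquad b|_{\mathcal U},\qquad P_{\mathcal V}c,\qquad P_{\mathcal V}d|_{\mathcal U}.$$
By (4.2), it produces the same set of values as $\Phi_z$.

Fix $z$ near $0$. We use (2.6) and the identity $\langle S^{-1}g,g\rangle=\max_y\big(2\operatorname{Re}\langle y,g\rangle-\langle Sy,y\rangle\big)$ for positive invertible $S$. They give
$$\rho(\ell)\sigma(r)=\rho_1(\ell)\sigma_1(r),$$
where
$$\begin{aligned}\rho(\ell)^2&=\max_{y\in N_*}\big(2\operatorname{Re}\langle y,b^*\ell\rangle-\|y\|^2+\|dy\|^2\big),\\ \rho_1(\ell)^2&=\max_{y\in\mathcal U}\big(2\operatorname{Re}\langle y,b^*\ell\rangle-\|y\|^2+\|P_{\mathcal V}dy\|^2\big).\end{aligned}$$
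The functions $\sigma,\sigma_1$ are defined in the same way, with $(b^*,d,N_*,\mathcal U,\mathcal V)$ replaced by $(c,d^*,N,\mathcal V,\mathcal U)$.

Clearly $\rho_1\le\rho$ and $\sigma_1\le\sigma$. Neither $\rho$ nor $\sigma$ vanishes identically, since $b(0)$ and $c(0)$ are nonzero. Therefore $\rho_1=\rho$ and $\sigma_1=\sigma$.

It follows that the maximizer $y\in\mathcal U$ for $\rho_1(\ell)$ satisfies $dy\in\mathcal V$ and is also a maximizer for $\rho(\ell)$. The latter is unique and equals $(I-d^*d)^{-1}b^*\ell$.

**Step 4: polarization.** Put
$$Y(z,\zeta)=(I-d(\zeta)^*d(z))^{-1}b(\zeta)^*.$$
Step 3 shows that
$$(I-P_{\mathcal U})Y(z,\zeta)=0,\qquad (I-P_{\mathcal V})d(z)Y(z,\zeta)=0$$
for $\zeta=z$ near $0$. Both expressions are holomorphic in $(z,\bar\zeta)$, so they vanish identically.

Setting $z=0$ in the first gives $b(\zeta)^*L\subset\mathcal U$. Setting $\zeta=0$ in the second gives $d(z)b(0)^*L\subset\mathcal V$, and hence $d(z)\mathcal U\subset\mathcal V$.

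The same argument, applied to $\sigma_1=\sigma$ and $(I-d(z)d(\zeta)^*)^{-1}c(z)$, gives $c(z)L\subset\mathcal V$ and $d(\zeta)^*\mathcal V\subset\mathcal U$.

By Lemma 2.3, $\mathcal U=N_*$ and $\mathcal V=N$. Lemma 2.2 now gives $(D_\mu)$ and $(D_{\bar\mu})$, which proves part 1. Moreover, $j$ and $j_*$ are unitary, and by (4.2) the parameter $\varepsilon$ in (1.2) corresponds to $\omega=j_*M_{\delta(\mu)}(\varepsilon)j^*$ in (2.3). This proves part 3.

**Step 5: resolvent matrices.** Let $\Theta$ be a resolvent matrix at $\mu$. Write
$$W=\begin{bmatrix}I&0\\-\lambda I&I\end{bmatrix}\Theta=\begin{bmatrix}W_{11}&W_{12}\\W_{21}&W_{22}\end{bmatrix}$$
relative to $\mathcal U\oplus(\mathcal V\oplus\mathcal W)$. Let $\pi$ be the projection of $\mathcal V\oplus\mathcal W$ onto $\mathcal V$.

For each constant contraction $\varepsilon$, the operator $W$ maps $\{(\varepsilon\pi s,s):s\in\mathcal V\oplus\mathcal W\}$ bijectively onto a graph $\{(\psi r,r):r\in L\}$. Hence $W_{21}\varepsilon\pi+W_{22}$ is invertible. In particular $W_{22}$ is invertible, and we may put
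$$\alpha=W_{12}W_{22}^{-1},\quad\beta=W_{11}-\alpha W_{21},\quad\gamma=\pi W_{22}^{-1},\quad\delta=-\gamma W_{21}.$$
Then $I+W_{21}\varepsilon\gamma$ is invertible for every contraction $\varepsilon$, and hence so is $I-\delta\varepsilon$. This forces $\|\delta\|<1$, since otherwise invertibility fails for $\varepsilon=\delta^*/\|\delta\|^2$. Formula (1.3) now becomes (1.2).

The operator $\gamma$ is onto. The operator $\beta$ is bounded below, because $W(y,-W_{22}^{-1}W_{21}y)=(\beta y,0)$. So Steps 1–4 apply, and (4.1) shows that $c(0)$ and $b(0)^*$ are onto. Lemma 2.2 gives $(R_\mu)$ and $(R_{\bar\mu})$. This completes the proof of Theorem 1. ∎

## 5. Matrix-valued problems

Let $n=\dim L<\infty$ and let the problem be indeterminate. By (2.3) and (2.5), $\Delta(\lambda)$ is compact and convex, of real dimension $2\operatorname{rank}b(z)\operatorname{rank}c(z)$. Outside a discrete set both ranks take their maximal values, which are positive. So $\dim\Delta(\lambda)$ is maximal exactly where both ranks are.

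**Lemma 5.1.** *Consider any description (1.2) on a domain $\Omega$. If $\beta$ is nowhere injective, there is a nonzero $y\in\mathcal S(\mathbb C,\mathcal U)$ with $\beta y=0$. If $\gamma$ nowhere has dense range, there is a nonzero $x\in\mathcal S(\mathcal V,\mathbb C)$ with $x\gamma=0$.*

*Proof.* Let $\mathcal F$ be the field of quotients of $H^\infty(\mathbb C_+)$, restricted to $\Omega$. The entries of a solution are linear combinations of functions with nonnegative imaginary part, so they lie in $\mathcal F$.

Take unit vectors $e\in\mathcal V$ and $f\in\mathcal U$. Let $s$ be an entry of $\beta fe^*\gamma$ and put $t=\langle\delta f,e\rangle$. The parameters $0$ and $\pm fe^*$ show that $s/(1-t)$ and $s/(1+t)$ lie in $\mathcal F$. If $s\not\equiv0$, their reciprocals sum to $2/s$. Hence $s\in\mathcal F$.

Suppose $\beta$ is nowhere injective. Choose $e$ and $r$ with $g=\langle\gamma r,e\rangle\not\equiv0$, and a subspace $\mathcal U_0\subset\mathcal U$ of dimension $\min(\dim\mathcal U,n+1)$. Then $g\beta|_{\mathcal U_0}$ is a matrix over $\mathcal F$ without full column rank. Take a nonzero vector in its kernel, clear denominators and rescale to obtain $y$. The argument for $\gamma$ is the same, with rows in place of columns. ∎

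**Lemma 5.2.** *Fix $\lambda$ and a contraction $\omega$ with $\Phi_z(\omega)\in\partial\Delta(\lambda)$. There is an operator $Y$ on $L$ such that*
$$Z=(I-d\omega)^{-1}cYb(I-\omega d)^{-1}$$
*is nonzero and $\operatorname{Re}\operatorname{tr}(Z\omega)=\|Z\|_1$, the trace norm of $Z$.*

*Proof.* Choose a functional $\operatorname{Re}\operatorname{tr}(Y\,\cdot)$ that is nonconstant on $\Delta(\lambda)$ and maximal at $\Phi_z(\omega)$. Since it is nonconstant, $cYb\ne0$. The derivative of $\Phi_z$ at $\omega$ is
$$\eta\mapsto b(I-\omega d)^{-1}\eta(I-d\omega)^{-1}c.$$
Thus $\operatorname{Re}\operatorname{tr}Z(\omega'-\omega)\le0$ for all $\omega'\in\mathbb B$. Take the supremum over $\omega'$. ∎

### Proof of Theorem 2

Assume $H_f=0$.

**(a)⇒(b).** In either case of Lemma 5.1, a nonzero parameter $ye^*$ or $fx$ gives the same solution as $0$. So in a one-to-one description, $\beta$ is injective somewhere and $\gamma$ has dense range somewhere. Then $\mathcal U$ and $\mathcal V$ are finite-dimensional, and both properties hold outside a discrete set. Apply part 1 of Theorem 1.

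**(b)⇒(c).** By Lemma 2.2, each of $c$ and $b^*$ is onto at some point, and hence outside a discrete set. We may therefore choose the base point $\mu$ so that $(R_\mu)$ and $(R_{\bar\mu})$ hold. In Proposition 3.1, the matrix $E$ is then invertible, and $b$ is injective, outside a discrete set.

**(c)⇒(a) and (d).** Step 5 gives a description (1.2) that is faithful at every point of a small disc. For (d), take $Q=\mathbb B$.

**(d)⇒(e).** Each $G_\lambda$ is a homeomorphism of $Q$ onto $\Delta(\lambda)$. By invariance of domain it maps $\partial Q$ onto $\partial\Delta(\lambda)$. Choose $\mu\in\Omega$ with $\dim\Delta(\mu)$ maximal. If $\varepsilon(\mu)\in\partial Q$, apply the maximum principle to a real linear functional that is nonconstant on $Q$ and maximal at $\varepsilon(\mu)$. It shows that $\varepsilon(\lambda)\in\partial Q$ for all $\lambda$.

**(e)⇒(b).** Use the point $\mu$ of (e) as base point. Put $\mathcal V=c(0)L$ and $\mathcal U=b(0)^*L$. Take unit vectors $e=c(0)r$ and $f=b(0)^*\ell$, and let $\omega=fe^*$.

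The value $\Phi_0(\omega)$ maximizes the nonconstant functional $\operatorname{Re}\langle\,\cdot\,r,\ell\rangle$ on $\Delta(\mu)$. By (e), $\Phi_z(\omega)\in\partial\Delta(\lambda)$ for $z$ near $0$. For such $z$, Lemma 5.2 gives
$$\|Z\|_1=\operatorname{Re}\langle Zf,e\rangle\le\|Z\|.$$
Thus $Z$ has rank one, and $Z=s\,ef^*$ with $s>0$. Therefore $cYb=s(e-df)(f-d^*e)^*$. Both factors are nonzero, so
$$e-df\in c(z)L,\qquad f-d^*e\in b(z)^*L. \tag{5.1}$$
Using (5.1) also with $-f$ in place of $f$, we get
$$e,\ df\in c(z)L,\qquad f,\ d^*e\in b(z)^*L. \tag{5.2}$$

Let $e$ and $f$ run through orthonormal bases of $\mathcal V$ and $\mathcal U$. Since the ranks are maximal at $0$, (5.2) gives $c(z)L=\mathcal V$ and $b(z)^*L=\mathcal U$ for $z$ near $0$, and then all of (2.4). Lemmas 2.3 and 2.2 give (b).

**The case $n=1$.** If (b) holds, then $\Phi_z$ is a nonconstant scalar Möbius map outside a discrete set. Constant unimodular parameters give (f).

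Conversely, assume (f). Choose the base point in the given open set so that the two solutions differ there. Then $b(0)$ and $c(0)$ are nonzero. Let $\omega$ be a parameter of the first solution, and regard
$$\tilde c=(I-d\omega)^{-1}c,\qquad \tilde b=(I-d^*\omega^*)^{-1}b^*$$
as vectors in $N$ and $N_*$. Near $0$, Lemma 5.2 gives $|\langle\omega\tilde c,\tilde b\rangle|=\|\tilde c\|\|\tilde b\|$. Hence $\omega\tilde c$ is parallel to $\tilde b$, and $\omega^*\omega\tilde c=\tilde c$.

Put $e=c(0)/\|c(0)\|$ and $f=\omega(0)e$. Then $f$ is a unit vector parallel to $b(0)^*$. By the maximum principle, $\omega(z)e=f$ and $\omega(z)^*f=e$. The vector
$$\frac{\omega\tilde c}{\langle\omega\tilde c,f\rangle}=\frac{\tilde b}{\langle\tilde b,f\rangle}$$
is both holomorphic and antiholomorphic near $0$, so it equals $f$. Thus $\tilde b\in\mathbb Cf$ and $\tilde c\in\mathbb Ce$, which gives (5.1).

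The second solution gives (5.1) with $tf$ in place of $f$, where $t\ne1$ because the values at $\mu$ differ. So (5.2) holds, and (b) follows as before. ∎

### Proof of Corollary 3

Formula (1.1) gives a resolvent matrix with $\dim\mathcal U=\dim\mathcal V=n-\nu$ wherever $\Theta$ is holomorphic and invertible. Necessity therefore follows from Theorem 1.

Conversely, assume $H_f=0$ and $\dim N=\dim N_*=n-\nu$, and choose $\mu$ with $(R_\mu)$ and $(R_{\bar\mu})$. Put $D=N^\perp$. The subspaces $D\cap L$ and $T^*(TD\cap L)$ of $D$ both have dimension $\nu$, so they have a common closed complement $D_0$ in $D$. Then
$$\mathfrak H=D_0\dotplus L=TD_0\dotplus L.$$

Apply Proposition 3.1 to the restriction of $A$ whose Cayley transform is $T|_{D_0}$. Here $\mathcal W=0$, so we obtain a meromorphic $2n\times2n$ matrix with nonzero determinant at $\mu$.

The defect spaces of this restriction are $D_1\oplus N$ and $TD_1\oplus N_*$, where $D_1=D\ominus D_0$. Its parameter $T|_{D_1}\oplus\omega$ produces the same operator $T_\omega$ as the parameter $\omega$ does for $A$. These parameters therefore give exactly $\mathcal Z$.

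Choose orthonormal bases in which $T|_{D_1}=I_\nu$, and change variables from $(y,x)$ to $(q,p)=(i(x+y),x-y)$. This gives (1.1). Since $\operatorname{Im}\langle q,p\rangle=\|x\|^2-\|y\|^2$, inequality (1.4) becomes $\Theta^*J\Theta\le J$. ∎

## 6. Proof of Theorem 4

Suppose $F$ and $F'$ satisfy (C) for the same solution. By the norm bound in (C),
$$((F-F')h)(\lambda)=G(\lambda)\hat h,$$
where $G(\lambda):H\to L$ is bounded and holomorphic on $\mathbb C\setminus\mathbb R$. By the identity in (C), $G(\lambda)$ annihilates the image of $(B_2-\lambda B_1)X$.

If this image is dense at $\lambda_0$, a first nonzero Taylor coefficient of $G$ at $\lambda_0$ would annihilate a dense subspace. So $G$ vanishes in that half-plane. This proves the first assertion.

For the converse let $\dim L<\infty$, and use (2.2) for $A$ itself. The extension with parameter $\omega$ gives
$$(Fh)(\lambda)=P_L\mathbf R_\omega(\lambda)\hat h,\qquad (Fh)(\bar\lambda)=P_L\mathbf R_\omega(\lambda)^*\hat h\qquad(\lambda\in\mathbb C_+).$$

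Suppose density fails throughout $\mathbb C_-$. By Lemmas 2.2 and 5.1, there is a nonzero Schur function $y$ with $by=0$. Choose a unit vector $e$ with $e^*c\not\equiv0$, and put $\omega=ye^*$. By (2.2),
$$P_L(\mathbf R_\omega-\mathbf R_0)=0,\qquad (\mathbf R_\omega-\mathbf R_0)|_L=\kappa(I-zT)^{-1}(I-\omega d)^{-1}\omega c\not\equiv0.$$
Thus $\omega$ and $0$ give the same solution, but their maps $F$ differ on $\mathbb C_-$.

If density fails throughout $\mathbb C_+$, take $\omega=fx$ with $x\not\equiv0$, $xc=0$ and $bf\not\equiv0$. Then $(\mathbf R_\omega-\mathbf R_0)|_L=0$, while $P_L(\mathbf R_\omega-\mathbf R_0)\not\equiv0$. The solutions again agree, and the maps $F$ differ on $\mathbb C_+$. ∎

## 7. Examples

In each example $K$ is the standard inner product.

### 7.1. A scalar problem with no resolvent matrix

Let $X=\mathbb C^2$, $L=\mathbb C$, and
$$B_1=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad B_2=\begin{bmatrix}0&0\\1&0\end{bmatrix},\quad C_1=0,\quad C_2=\begin{bmatrix}1&0\end{bmatrix}.$$
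Conditions (A1) and (A2) hold. The relation $A$ is spanned by $\{(e_1,0),(e_2,1)\}$, so $H_f=0$. The pencil has rank one everywhere, so (b) fails.

We claim that the solutions are exactly the Nevanlinna functions $m$ with
$$\frac{\operatorname{Im}m(\zeta)}{\operatorname{Im}\zeta}\ge\frac{|m(\zeta)|^2}{1+|\zeta|^2}\qquad(\zeta\in\mathbb C_+). \tag{7.1}$$
These include $0$ and $-1/\lambda$, so the problem is indeterminate. By Theorem 2, this set has no one-to-one linear fractional description and no parametrization as in (d), although a single inequality of Potapov type defines it.

*Proof of the claim.* The pair with $\varphi=0$ has a zero kernel space and does not satisfy (C). Otherwise let $\mathcal H(m)$ be the space with kernel
$$\mathsf N_\zeta(\lambda)=\frac{m(\lambda)-\overline{m(\zeta)}}{\lambda-\bar\zeta}.$$
Call $(f_1,f_2)\in\mathcal H(m)^2$ *admissible* if $f_2-\lambda f_1=-m$. Condition (C) asks for an admissible pair whose Gram matrix is at most $I$. Given one, evaluating $f_2-\zeta f_1$ at $\zeta$ gives (7.1).

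Conversely, let $m\not\equiv0$ satisfy (7.1). Then $\operatorname{Im}m>0$ in $\mathbb C_+$. For $\zeta\in\mathbb C_+$ and $s=m(\zeta)/(2i\operatorname{Im}m(\zeta))$, the pair
$$f_1=s\mathsf N_\zeta+\bar s\mathsf N_{\bar\zeta},\qquad f_2=s\bar\zeta\mathsf N_\zeta+\bar s\zeta\mathsf N_{\bar\zeta}$$
is admissible, and
$$\|f_2-\zeta f_1\|^2=|m(\zeta)|^2\frac{\operatorname{Im}\zeta}{\operatorname{Im}m(\zeta)}\le1+|\zeta|^2. \tag{7.2}$$

The relation $\{\{(f,u),(f',u')\}:f'-\lambda f=u-mu'\}$ is selfadjoint in $\mathcal H(m)\oplus\mathbb C$ by [D, Theorem 2.5]. So all admissible pairs have real Gram matrices. Let $\mathcal G$ be the set of real symmetric matrices that dominate one of these Gram matrices. It is convex, and it is closed by weak compactness.

If $I\notin\mathcal G$, separation gives a real symmetric $P$ with $\inf_{G\in\mathcal G}\operatorname{tr}(PG)>\operatorname{tr}P$. Necessarily $P\ge0$. After adding a small multiple of $I$ and rescaling, we may assume
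$$P=\begin{bmatrix}|\zeta|^2&-\operatorname{Re}\zeta\\-\operatorname{Re}\zeta&1\end{bmatrix}\quad\text{with }\zeta\in\mathbb C_+.$$
This contradicts (7.2). ∎

### 7.2. One half-plane is not enough

Let $X=\ell^2(\mathbb N_0)$ and $L=\mathbb C$. Let $Se_0=e_1/\sqrt2$ and $Se_j=e_{j+1}$ for $j\ge1$. Define the data by
$$B_2-iB_1=I,\quad B_2+iB_1=S,\quad C_2-iC_1=0,\quad (C_2+iC_1)h=h_0/\sqrt2.$$
Condition (A1) amounts to $\|h\|^2=\|Sh\|^2+|h_0|^2/2$.

With $\mu=i$, the pencil equals $(1-z)^{-1}(I-zS)$, so it is invertible throughout $\mathbb C_+$. Applying $T^*$ and then powers of $T$ to $L$ shows that $H_f=0$. We have $b(0),c(0)\ne0$, so the problem is indeterminate. But $\dim N_*=2>\dim L$. By Lemma 2.2, $(D_\lambda)$ fails throughout $\mathbb C_-$, and there is no resolvent matrix.

### 7.3. Rectangular parameters are needed

Let $X=\ell^2(\mathbb N_0)$ and $L=\mathbb C^2$. Let $B_2-iB_1$ be the backward shift, and let
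$$B_2+iB_1=I,\qquad (C_2-iC_1)h=(0,h_0),\qquad C_2+iC_1=0.$$
With $\mu=i$, the powers of $T$ map $(0,1)\in L$ to $e_0,e_1,\dots$, so $H_f=0$. Also $N=\mathbb C(1,0)\subset L$ and $N_*=L$, so $(R_i)$ and $(R_{-i})$ hold.

Theorem 1 gives a resolvent matrix with a $2\times1$ Schur parameter. By Corollary 3, no formula (1.1) with $\det\Theta\not\equiv0$ describes these solutions.
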